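# Full completeness for ludics with repetitions from one finite test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basaldella and Faggian proved that ludics with repetitions is fully complete for the polarized calculus MELLS: every winning strategy is the interpretation of a cut-free derivation. We give a short proof, in their model, directly from the definitions. Each formula has a finite test, which is its syntax tree with silent choices inserted. Running these tests against a strategy, and also against its opponents, shows that the material part of the strategy consists exactly of its views with the correct arities. A derivation can then be read off. The proof uses no associativity, copying lemma, internal completeness or soundness. It also settles the authors' question of whether finiteness follows from the other winning conditions.

## 1. Introduction

In ludics [G], strategies are untyped, and a formula is interpreted by a set of strategies defined by orthogonality. Basaldella and Faggian extended ludics with repeated actions and silent non-deterministic choices. Their main theorem is the following; all terms are defined in Section 2.

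**Theorem 1 (Full completeness [BF, §11.5]).** *Let $\vdash\Gamma$ be a sequent of MELLS. Every finite, deterministic, daimon-free, material strategy in the interpretation of $\vdash\Gamma$ is the interpretation of a cut-free derivation of $\vdash\Gamma$.*

### Previous proofs

The proof in [BF] removes the first action of the strategy and shows that the pieces are again winning in the appropriate types. This requires:

- normalization of open nets, and its associativity, which is quoted from the literature (§8.2);
- a lemma relating repetition to copying (§8.3);
- a closure principle for sequents (§10.2);
- closure of negative types under non-deterministic sums, and internal completeness (§10.3);
- three lemmas on the preservation of materiality (§11.5).

The simplest alternative I know is due to Basaldella and Terui [BT1], who work in a term-calculus variant of the model and need no finiteness hypothesis. Given a strategy that is not a proof, they build a countermodel from a failed proof search, using König's lemma. They show by induction on formulas that it lies in the dual type, and they show that it defeats the strategy. The countermodel depends on the strategy and may be infinite. Their development still goes through associativity and internal completeness. In [BT2] they treat infinite formulas and proofs, with orthogonality defined as absence of errors.

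Basaldella [B] later characterized the derivations of an infinitary classical logic by interaction with a single opponent, the negated sequent. There the opponent is unique by definition: types defined by orthogonality are given up. So that result does not yield Theorem 1.

### What is new

We prove Theorem 1, with its original definitions and hypotheses, by four short inductions. The only interactions considered are closed ones. In particular, we never have to show that the pieces of a strategy belong to a type or are material.

Call a view *legal* if each of its actions on a name has the arity of the subformula at that name. We construct a finite test $T_\Gamma$, depending only on $\Gamma$ and of size linear in $\Gamma$, and prove the following.

**Theorem 2.** *Let $D$ be any strategy in the interpretation of $\vdash\Gamma$, possibly infinite, non-deterministic or containing daimons. For a view $s\in D$, the following are equivalent:*

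1. *$s$ is visited by some test;*
2. *$s$ is legal;*
3. *$s$ is visited by $T_\Gamma$.*

Two observations make this easy. First, types are generated by strategies that use their first action only once, so checking that $T_\Gamma$ is a test needs no theory of repetition. Second, the components of an arbitrary test belong to types themselves, so what the finite tests reveal about $D$ they also reveal about its opponents.

Non-deterministic tests come from [BF], and building opponents along the formula follows the spirit of [BT1]. Lemma 2 below is analogous to one direction of the theorem of [B], and I claim no priority for the idea of a formula-shaped opponent. The final read-back is the usual one for innocent strategies [HO]. No result of these papers is used.

Section 2 recalls the definitions, and Section 3 is the whole proof. Section 4 is a supplement on the finiteness condition.

## 2. Definitions

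These are the definitions of [BF], specialized to closed interaction.

### The calculus

Positive and negative formulas are

$$P::=\ ?(N_1\otimes\dots\otimes N_n),\qquad N::=\ !(P_1⅋\dots⅋P_n)\qquad(n\ge0).$$

Negation $F^\perp$ exchanges the two constructors throughout $F$. A sequent contains at most one negative formula. With $P,N$ as above and $\Pi$ consisting of positive formulas, the rules are

$$\frac{\vdash\Pi,P,N_1\quad\cdots\quad\vdash\Pi,P,N_n}{\vdash\Pi,P}\ \mathrm{Pos}
\qquad\qquad
\frac{\vdash\Pi,P_1,\dots,P_n}{\vdash\Pi,N}\ \mathrm{Neg}.$$

### Strategies

A *name* is a string of natural numbers. We take names to be nonempty, so that fresh names exist. An *interface* is a finite set of names, none a prefix of another, each with a polarity, and at most one negative. It is *negative* if it has a negative name, and *positive* otherwise.

There are two kinds of actions on an interface.

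- A *proper* action is a pair $(\alpha,n)$, where $\alpha$ extends an interface name and $n\ge0$. Its polarity is that of the interface name, reversed once for each additional number in $\alpha$. It *enables* the actions $(\alpha i,m)$ with $1\le i\le n$.
- The *special* actions are the positive *daimon* $\dagger$, the positive *silent* action $t$, and the negative *silent* actions $t_0,t_1,\dots$. The action $t$ enables each $t_i$.

A *view* is a nonempty string of actions of alternating polarity, beginning with the polarity of the interface, with pointers as follows. Actions on interface names, $\dagger$ and $t$ have no pointer. Every other action points to an earlier action that enables it. A negative action that is not first must point to its predecessor. (On a negative interface, [BF] lets the pointerless positive actions point to the first action. These pointers carry no information and do not affect closed interaction, so we omit them.)

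A *strategy* is a set of views, closed under nonempty prefixes, that satisfies two conditions.

- *Coherence:* each string, including the empty one, has at most one extension in the strategy by a positive action with its pointer.
- *Positivity:* no maximal view ends in a proper negative action.

A strategy is *deterministic* if it has no silent action, and *daimon-free* if it has no $\dagger$. It is *total* if it is not the empty positive strategy and each of its views extends to one containing a non-silent action. Thus a nonempty strategy whose views begin with proper actions is total.

We write $x.S$ for the tree $\{x\}\cup\{xs:s\in S\}$, in which the pointerless actions of $S$ enabled by $x$ now point to $x$. We abbreviate $x.(S_1\cup\dots\cup S_n)$ to $x.\{S_1,\dots,S_n\}$.

### Interaction

A *net* consists of a strategy $D$ and, for each name $\xi$ of its interface, a strategy $E_\xi$ on the single name $\xi$ with the opposite polarity. Exactly one member of a net is positive. A proper action with a given polarity can occur in only one member, so each view belongs to at most one member.

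The view $\ulcorner p\urcorner$ of a string with pointers is defined as follows:

- $\ulcorner\varepsilon\urcorner=\varepsilon$, and $\ulcorner p\,x^+\urcorner=\ulcorner p\urcorner x^+$;
- $\ulcorner p\,x^-\urcorner=x^-$ if $x^-$ has no pointer;
- $\ulcorner q\,r\,x^-\urcorner=\ulcorner q\urcorner x^-$ if $x^-$ points to the last action of $q$.

The *runs* of a net are generated by the view abstract machine ([CH]; [BF, §8.1]). The empty string is a run. If $p$ is a run, then $px$ is a run when $\ulcorner px\urcorner$ belongs to a member of the net and one of the following holds.

- **(R1)** $p$ is empty or ends in a negative action, and $x$ is positive. Its pointer, if any, goes into $\ulcorner p\urcorner$.
- **(R2)** $p$ ends in $t$, and $x$ is some $t_i$ pointing to that $t$.
- **(R3)** $p$ ends in a proper action $a^+$, and $x=a^-$. If $a^+$ points to $b^-$, then $a^-$ points to the action $b^+$ just before $b^-$. Otherwise $a^-$ has no pointer.

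For total strategies, $D$ is *orthogonal* to $(E_\xi)$ when

$$\text{every run is a prefix of a run ending in }\dagger.\tag{$*$}$$

In [BF, §9.1] this is phrased through the *normal form*, the set of nonempty strings $h(p)$, where $p$ is a run and $h$ erases proper actions. The normal form must be nonempty, and each of its elements must extend to one ending in $\dagger$. Clearly $(*)$ implies this. Conversely, given a run $p$, take a run $q$ ending in $\dagger$ such that $h(p)$ is a prefix of $h(q)$. By coherence, runs branch only at (R2), and $h$ records these choices. So $p$ and $q$ are comparable. Since $q$ is maximal, $p$ is a prefix of $q$.

For a set $S$ of total strategies on a one-name interface, $S^\perp$ is the set of total strategies on the opposite interface that are orthogonal to every member of $S$. As always, $S\subseteq S^{\perp\perp}$ and $S^{\perp\perp\perp}=S^\perp$.

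### Types and materiality

Place the formulas $F_\xi$ of a sequent $\Gamma$ at the names $\xi$ of an interface, respecting polarities. Every subformula occurrence gets an *address*: if the formula at $\alpha$ has $n_\alpha$ immediate subformulas, they are at $\alpha1,\dots,\alpha n_\alpha$.

**We also write $\alpha$ for the action $(\alpha,n_\alpha)$.** An action is *legal* if it is special or of this form. A string is legal if all its actions are.

By induction on subformulas, with $n=n_\alpha$, define

$$\mathbf G_\alpha=\{\alpha^+.\{E_1,\dots,E_n\}:E_i\in\mathbf N_{\alpha i}\},\qquad
\mathbf N_\alpha=\mathbf G_\alpha^\perp,\qquad
\mathbf P_\alpha=\mathbf N_\alpha^\perp.$$

The formula at $\alpha$ is interpreted by $\mathbf P_\alpha$ or $\mathbf N_\alpha$, according to its polarity. Its negation is interpreted by the other set.

A *test* for $\Gamma$ is a family $(E_\xi)$ with $E_\xi\in\mathbf N_\xi$ for positive $\xi$ and $E_\xi\in\mathbf P_\xi$ for negative $\xi$. The interpretation $[\![\Gamma]\!]$ is the set of total strategies orthogonal to every test. For a one-formula sequent this is the interpretation of the formula. Hence a test is exactly a family with $E_\xi\in[\![F_\xi^\perp]\!]$.

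A test *visits* a view $s\in D$ if $s=\ulcorner p\urcorner$ for some run $p$ of $D$ against that test. A strategy $D\in[\![\Gamma]\!]$ is *material* if each of its views is visited by some test. ([BF, §11.1] counts only prefixes of runs ending in a special action. By $(*)$, these are all the runs.)

### Interpretation of cut-free derivations

Suppose the last rule is Neg, with $N$ at $\sigma$. Interpret the premise, with $P_i$ at $\sigma i$, by $D'$. The derivation is interpreted by $\sigma^-.D'$.

Suppose the last rule is Pos, with $P$ at $\xi$. Choose a fresh name $\sigma$, and interpret the $i$-th premise, with $N_i$ at $\sigma i$, by $D_i$. The derivation is interpreted by $(\sigma,n)^+.\{D_1,\dots,D_n\}$ with the prefix $\sigma$ renamed to $\xi$.

## 3. The proof

For each address $\alpha$, with $n=n_\alpha$, define two finite strategies:

$$A_\alpha=\alpha^+.\{B_{\alpha1},\dots,B_{\alpha n}\},\qquad
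B_\alpha=\alpha^-.\,t.\{t_0.\dagger,\ t_1.A_{\alpha1},\ \dots,\ t_n.A_{\alpha n}\}.$$

Both are total and contain only legal actions. Each time $B_\alpha$ is called, it may stop or select any immediate subformula. Let $T_\Gamma$ be the family consisting of $B_\xi$ for the positive names $\xi$ of $\Gamma$, and $A_\sigma$ for its negative name $\sigma$, if there is one.

**Lemma 1.** *$A_\alpha\in\mathbf P_\alpha$ and $B_\alpha\in\mathbf N_\alpha$. Hence $T_\Gamma$ is a test for $\Gamma$.*

*Proof.* We use induction on the subformula at $\alpha$. Since $B_{\alpha i}\in\mathbf N_{\alpha i}$ for all $i$, we have $A_\alpha\in\mathbf G_\alpha\subseteq\mathbf P_\alpha$.

Now run $B_\alpha$ against a generator $\alpha^+.\{E_1,\dots,E_n\}\in\mathbf G_\alpha$. The runs are the prefixes of the strings

$$\alpha^+\alpha^-\,t\,t_0\,\dagger\qquad\text{and}\qquad\alpha^+\alpha^-\,t\,t_i\,q\quad(1\le i\le n),$$

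where $q$ is a run of $A_{\alpha i}$ against $E_i$, whose actions on $\alpha i$ now point to the opening actions. Indeed, all proper actions of $A_{\alpha i}$ and $E_i$ are on names extending $\alpha i$. So after $t_i$ the machine stays in these two subtrees, and it computes the same views as in $q$, prefixed by $\alpha^-t\,t_i$ and by $\alpha^+$ respectively.

Since $A_{\alpha i}\in\mathbf P_{\alpha i}$ and $E_i\in\mathbf N_{\alpha i}$, each such $q$ extends to a run ending in $\dagger$. So $(*)$ holds, and $B_\alpha\in\mathbf G_\alpha^\perp=\mathbf N_\alpha$. ∎

**Lemma 2.** *Let $D\in[\![\Gamma]\!]$.*

- **(a)** *Every legal view of $D$ is visited by $T_\Gamma$.*
- **(b)** *If $s$ is legal, possibly empty, and $s\,x^+\in D$, then $x$ is legal.*
- **(c)** *If $s\in D$ is legal and ends in $\alpha^+$, then $s\,(\alpha i)^-\in D$ for $1\le i\le n_\alpha$. If $\Gamma$ has a negative name $\sigma$, then $\sigma^-\in D$.*

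*Proof.* Run $D$ against $T_\Gamma$. By Lemma 1 and $(*)$, a run ending in a proper action $a^+$ can be continued, and by (R3) its continuation is $a^-$.

If $\Gamma$ has a negative name $\sigma$, the root $\sigma^+$ of $A_\sigma$ is a run. Hence so is $\sigma^+\sigma^-$. Its view $\sigma^-$ therefore belongs to $D$ and is visited.

Next let $p$ be a run whose view $s$ is legal and is either empty or in $D$. We make two observations.

*(i) Suppose $sx\in D$, where $x$ is positive or is some $t_i$.* By (R1) or (R2), $px$ is a run, and its view is $sx$. If $x$ is proper, this run continues with $x^-$, which must occur in $T_\Gamma$. So $x$ is legal.

*(ii) Suppose $s$ ends in $\alpha^+$, and let $1\le i\le n_\alpha$.* Then $p\,\alpha^-$ is a run. Its view lies in a member of $T_\Gamma$, where $\alpha^-$ occurs only as the root of the subtree $B_\alpha$. Following that subtree, we get the run

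$$p\ \alpha^-\,t\ t_i\,(\alpha i)^+,$$

in which $(\alpha i)^+$ points to the displayed $\alpha^-$. This run continues with $(\alpha i)^-$, which by (R3) points to the last action of $p$. The resulting view is $s\,(\alpha i)^-$. It therefore belongs to $D$ and is visited.

The last action of a legal view is an initial $\sigma^-$, a positive action, some $t_i$, or an action $(\alpha i)^-$ immediately after $\alpha^+$. We have covered all four cases, so (a) follows by induction on length. Consequently (i) and (ii) apply to the empty string and to every legal view of $D$. This gives (b) and (c). ∎

**Lemma 3.** *Every run of a strategy $D\in[\![\Gamma]\!]$ against a test $(E_\xi)$ is legal.*

*Proof.* We have $E_\xi\in[\![F_\xi^\perp]\!]$, and $F_\xi^\perp$ has the same addresses and arities as $F_\xi$. So Lemma 2(b) holds for every member of the net.

Let $px$ be a run with $p$ legal. If $x$ is positive, then $\ulcorner p\urcorner x$ belongs to a member of the net, so $x$ is legal by (b). If $x$ is negative, it is silent or a copy of the last action of $p$, so again it is legal. The claim follows by induction on length. ∎

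**Proof of Theorem 2.** Lemma 3 gives $1\Rightarrow2$, Lemma 2(a) gives $2\Rightarrow3$, and Lemma 1 gives $3\Rightarrow1$. ∎

What remains is purely syntactic.

**Lemma 4.** *Let $D$ be a finite nonempty strategy on the interface of $\Gamma$. Suppose that all its actions are proper and legal, and that it has property (c). Then $D$ is the interpretation of a cut-free derivation of $\vdash\Gamma$.*

*Proof.* We use induction on the number of views of $D$.

Suppose $\Gamma=\Pi,N$, with $N={!}(P_1⅋\dots⅋P_n)$ at $\sigma$. The only legal first action is $\sigma^-$, so $D=\sigma^-.D'$. Here $D'$ is a strategy on the interface of $\Pi,P_1,\dots,P_n$, with $P_i$ at $\sigma i$. It is nonempty by positivity, inherits the other hypotheses, and has fewer views. Apply the induction hypothesis and then Neg.

Suppose $\Gamma$ is positive. By coherence, $D$ has a unique first action. It is $\xi^+$ for the name $\xi$ of some formula $P={?}(N_1\otimes\dots\otimes N_n)$ of $\Gamma$. Choose a fresh name $\sigma$. In every view, replace the prefix $\xi$ by $\sigma$ in the first action and in all actions whose chain of pointers leads to it. Only the second action of a view can point directly to the first. So the result has the form

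$$(\sigma,n)^+.\{D_1,\dots,D_n\},$$

where $D_i$ is a strategy on the interface of $\Gamma,N_i$, with $N_i$ at $\sigma i$. Each $D_i$ is nonempty by (c) and has fewer views than $D$. It inherits the other hypotheses, because the renaming preserves the subformula at each address. Apply the induction hypothesis to each $D_i$, and then Pos, which has no premises if $n=0$. The interpretation renames $\sigma$ back to $\xi$, and so gives $D$. ∎

**Proof of Theorem 1.** Let $D\in[\![\Gamma]\!]$ be finite, deterministic, daimon-free and material. Its actions are proper because it is deterministic and daimon-free. They are legal by materiality and Lemma 3. It has property (c) by Lemma 2. It is nonempty, by totality if $\Gamma$ is positive and by (c) if $\Gamma$ is negative. Lemma 4 now applies. ∎

## 4. Supplement: is finiteness needed?

In view of [BT1], Basaldella and Faggian expected finiteness to follow from the other winning conditions, and left this open [BF, §11.2]. The answer depends on a detail of the definition of orthogonality.

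Their formal definition is $(*)$. It allows an infinite run, provided that a daimon always remains reachable. Their informal explanation of totality says that *each path* must reach a non-silent action [BF, §7]. If this includes infinite paths, one gets *strict orthogonality*: $(*)$ holds and there is no infinite increasing chain of runs. This is the convention of [BT1].

**Theorems 1 and 2 hold under both readings, with the same proof.** The description of runs in Lemma 1 shows that an infinite run could only come from an infinite run of some $A_{\alpha i}$ against $E_i$. The other lemmas use only consequences of $(*)$.

**Proposition 5.**

1. *With strict orthogonality, every deterministic material strategy in $[\![\Gamma]\!]$ is finite.*
2. *With orthogonality defined by $(*)$, some $[\![\Gamma]\!]$ contains an infinite, deterministic, daimon-free, material strategy.*

*Proof.* (1) By Theorem 2, all views of the strategy are legal. Since it is deterministic, it is a finitely branching tree. If it were infinite, König's lemma would give an infinite branch. Steps (i) and (ii) of Lemma 2 extend a run visiting one view of this branch to a run visiting the next. This gives an infinite run against $T_\Gamma$, a contradiction.

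(2) Write $?1$ and $!\bot$ for the two formulas with $n=0$. Let $\Gamma$ consist of $?(!\bot\otimes{!\bot})$ at $\xi$ and $?1$ at $\eta$. Define infinite trees by

$$X=\xi^+.\{(\xi1)^-.Y,\ \ (\xi2)^-.\eta^+\},\qquad
Y=\xi^+.\{(\xi1)^-.\eta^+,\ \ (\xi2)^-.Y\}.$$

The strategy $X$ is total, deterministic and daimon-free, and its views are legal. By Theorem 2, it suffices to show that $X\in[\![\Gamma]\!]$.

Let $(E_\xi,E_\eta)$ be a test. Once $X$ plays $\eta^+$, the run proceeds as for $A_\eta$ against $E_\eta$, so a daimon remains reachable.

Each time $X$ plays $\xi^+$, the strategy $E_\xi$ restarts from the view $\xi^-$. It is orthogonal to $A_\xi$, so after any sequence of silent steps it can still reach a non-silent answer. By Lemma 2(b), its possible answers form a nonempty set $S\subseteq\{\dagger,(\xi1)^+,(\xi2)^+\}$, which is the same at every call. Both proper answers are always accepted by $X$. There are three cases.

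- If $\dagger\in S$, any call can end in $\dagger$.
- If $(\xi1)^+\in S$, then from any call, choosing this answer at most twice leads to $\eta^+$.
- If $S=\{(\xi2)^+\}$, the first call leads to $\eta^+$, and $Y$ is never entered.

In each case $(*)$ holds. ∎

The distinction also matters for the original proof of Theorem 1. That proof uses a lemma saying that orthogonality to a non-deterministic sum implies orthogonality to each summand [BF, §9.1]. The lemma needs the strict reading. With $E_\eta=\eta^-.\dagger$, the strategy $Y$ satisfies $(*)$ against the sum $\xi^-.t.\{t_1.(\xi1)^+,\,t_2.(\xi2)^+\}$, but it runs forever against the summand $\xi^-.(\xi2)^+$. The proof in Section 3 does not use this lemma.

## References

[B] M. Basaldella. Infinitary classical logic: recursive equations and interactive semantics. *Proceedings of CL&C 2014*, EPTCS. arXiv:1409.3315.

[BF] M. Basaldella and C. Faggian. Ludics with repetitions (exponentials, interactive types and completeness). *Logical Methods in Computer Science* 7(2:13), 2011, 1–85. arXiv:1104.0504.

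[BT1] M. Basaldella and K. Terui. On the meaning of logical completeness. *Logical Methods in Computer Science* 6(4:11), 2010, 1–35. arXiv:1011.1625.

[BT2] M. Basaldella and K. Terui. Infinitary completeness in ludics. *Proceedings of LICS 2010*.

[CH] P.-L. Curien and H. Herbelin. Abstract machines for dialogue games. *Panoramas et Synthèses* 27, 2009, 231–275.

[G] J.-Y. Girard. Locus solum: from the rules of logic to the logic of rules. *Mathematical Structures in Computer Science* 11(3), 2001, 301–506.

[HO] J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163(2), 2000, 285–408.
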